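\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\e{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Transience in a stratified oriented medium]
{A short proof of transience for the random walk in a stratified medium with orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K37; 60J10}
\keywords{oriented lattice, random walk in random environment, stratified medium, transience}

\begin{document}

\begin{abstract}
We study a random walk on $\ZZ^2$ for which each horizontal line is one-way, the probabilities
of moving along these lines being iid and non-constant. Devulder and P\`ene proved, under a
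moment condition, that this walk is transient whatever the orientations are. We give a short and
self-contained proof of their theorem. It rests on two summations by parts and uses no estimate
of local times. It also shows that the moment condition is unnecessary.
\end{abstract}
\maketitle

\section{Introduction}

Let us attach to the horizontal line of height $y$ in $\ZZ^2$ an orientation $\e_y\in\{-1,1\}$
and a number $p_y\in(0,1)$. Given $\e=(\e_y)_{y\in\ZZ}$ and $\omega=(p_y)_{y\in\ZZ}$, we denote by
$\PP^{\e,\omega}$ the law of the Markov chain $(M_n=(M_n^{(1)},M_n^{(2)}))_{n\ge0}$ which starts
at $(0,0)$ and jumps from $(x,y)$
$$\text{to }(x+\e_y,y)\text{ with probability }p_y,\qquad
\text{to each of }(x,y\pm1)\text{ with probability }\frac{1-p_y}2 .$$
The $p_y$'s are iid random variables. The sequence $\e$ is either deterministic, or random with
an arbitrary law. In the second case it is independent of $\omega$, as in \cite{DP}. We write $\PP$
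and $\EE$ for the annealed probability and expectation, and we set
$$G:=\sum_{n\ge0}\PP^{\e,\omega}(M_n=(0,0)).$$

This walk is a discrete relative of the model of Matheron and de Marsily \cite{MdM} for transport
in layered porous media. For constant $p_y$'s, Campanino and Petritis \cite{CP} showed that
alternating orientations give a recurrent walk, while iid centered orientations give a transient
one. Devulder and P\`ene \cite[Thm 1]{DP} discovered that the orientations no longer matter when
$p_0$ is non-constant: the walk is then always transient, provided that
$\EE[(1-p_0)^{-\alpha}]<\infty$ for some $\alpha>1$. They suggested that this last condition might
be superfluous. Their proof splits $\EE[G]$ into eight series. It uses estimates of local times, a
deviation inequality of Nagaev and a large deviation bound for random walks in random scenery.

Another approach is due to Br\'emont \cite{B1,B2}, who obtained a necessary and sufficient condition
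for recurrence in stratified media by a detailed analysis of continued fractions. From it he deduced
transience for independent layers (see \cite[Prop.~1.6]{B1} and the introduction of \cite{B3}).
His framework allows much more general jumps, but it is uniformly elliptic, which here means that
the $p_y$'s stay in a compact subset of $(0,1)$.

Our purpose is to give a direct proof of the transience theorem of \cite{DP}, in the following
stronger form. (We do not discuss the functional limit theorem also established in \cite{DP}.)

\begin{thm}\label{thm1}
Assume that the $p_y$'s are iid with values in $(0,1)$ and that $p_0$ is non-constant. Let $\e$ be
any deterministic or random sequence of orientations. Then the walk $(M_n)_n$ is transient for
almost every $(\e,\omega)$. Moreover, there exists a constant $C$, depending only on the law of
$p_0$, such that
\begin{equation}\label{eqMain}
\EE[G\,|\,p_0]\le\frac{C}{1-p_0}\qquad\text{a.s.}
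\end{equation}
\end{thm}

If $\EE[(1-p_0)^{-1}]<\infty$, then \eqref{eqMain} also gives $\sum_n\PP(M_n=(0,0))<\infty$,
which is the annealed estimate obtained in the course of the proof in \cite{DP}.

As in \cite{CP} for deterministic orientations, and as in \cite{B1,B2}, we watch the walk on the
horizontal axis and apply the Fourier argument of Chung and Fuchs \cite{CF}. The difficulty is then
to bound a characteristic function. We do this in Proposition \ref{propKey}, which replaces the
analysis of continued fractions and combines two classical devices. The first is an energy
inequality together with a test function, as in the variational approach to non-reversible chains
\cite{KLO}. Bou-Rabee and Peres \cite{BP} recently used that approach, frequency by frequency, to
prove that the randomly oriented Manhattan lattice is transient. They rely on the translation
invariance of the law of the environment, which fails here for general $\e$. The second device
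consists in dividing a second order equation by its solution. This is the Riccati substitution of
oscillation theory (see e.g. \cite[Ch.~XI]{H}), and it is the reason why no moment is needed.

Let us now introduce the function on which the whole proof is based. Fix $\e$, $\omega$ and
$t\in\RR$, and let $\EE^{\e,\omega}_y$ be the expectation for the walk started at $(0,y)$. The time
$\tau:=\inf\{n\ge0: M_n^{(2)}=0\}$ is a.s. finite, since every $p_y$ is less than $1$ and the
vertical steps form a simple random walk. We define
$$u_y:=\EE^{\e,\omega}_y\big[e^{itM^{(1)}_\tau}\big],\qquad d_y:=u_y-u_{y-1},\qquad
\boxed{R(t):=1-\re u_1}.$$
Thus $u_0=1$ and $R(t)\ge0$. For $y\ge1$, the Markov property and the invariance under horizontal
translations give
$$u_y=p_ye^{i\e_yt}u_y+\frac{1-p_y}2(u_{y+1}+u_{y-1}).$$
With $a_y:=p_y/(1-p_y)$, this reads
\begin{equation}\label{eqU}
d_{y+1}-d_y=v_yu_y,\qquad\text{where } v_y:=2a_y(1-e^{i\e_yt}).
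\end{equation}
The only properties of $v_y$ that we will use are $\re v_y\ge0$ and $\im v_y=-2\e_ya_y\sin t$.

\section{Estimates in a fixed environment}

In this section $\e$, $\omega$ and $t$ are arbitrary and fixed. We first show that $R(t)$ controls
the energy of $(u_y)_{y\ge0}$.

\begin{lem}\label{lemEnergy}
We have $\sum_{y\ge1}|d_y|^2\le R(t)$.
\end{lem}

\begin{proof}
Let $y\ge1$. To reach the axis from the line $y$, the walk has to hit the line $y-1$. By the strong
Markov property, $u_y$ is the product of $u_{y-1}$ and of a characteristic function, so that
$|u_y|\le|u_{y-1}|$. Hence
$$J_y:=-\re(\overline{u_{y-1}}\,d_y)=|u_{y-1}|^2-\re(\overline{u_{y-1}}\,u_y)\ge0 .$$
Moreover $J_1=R(t)$ and, by \eqref{eqU},
$$J_y-J_{y+1}=|d_y|^2+\re\big(\overline{u_y}\,(d_{y+1}-d_y)\big)
=|d_y|^2+|u_y|^2\re v_y\ge|d_y|^2 .$$
It remains to sum over $y$.
\end{proof}

We deduce that $R(t)$ can be small only if the drifts $\e_ya_y$ nearly compensate each other over
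a wide strip.

\begin{prop}\label{propKey}
Let $N\ge1$ and let $h:\{0,\dots,N\}\to\RR$ satisfy $h(0)=h(N)=0$ and $|h(y)-h(y-1)|\le1$ for
$1\le y\le N$. If $R(t)\le\frac1{4N}$, then
$$|\sin t|\,\left|\sum_{y=1}^{N-1}h(y)\e_ya_y\right|\le1 .$$
\end{prop}

\begin{proof}
Lemma \ref{lemEnergy} and the Cauchy--Schwarz inequality give
$$\sum_{y=1}^N|d_y|^2\le\frac1{4N}\qquad\text{and}\qquad\sum_{y=1}^N|d_y|\le\frac12 .$$
Since $u_0=1$, we get $|u_y|\ge\frac12$ for $0\le y\le N$, and we can set $g_y:=h(y)/u_y$. As
$|h|\le N$, we have
$$|g_y-g_{y-1}|=\left|\frac{h(y)-h(y-1)}{u_y}-\frac{h(y-1)\,d_y}{u_yu_{y-1}}\right|\le2+4N|d_y| .$$
We multiply \eqref{eqU} by $g_y$ and sum by parts, using $g_0=g_N=0$:
$$\left|\sum_{y=1}^{N-1}h(y)v_y\right|=\left|\sum_{y=1}^{N}(g_y-g_{y-1})\,d_y\right|
\le2\sum_{y=1}^N|d_y|+4N\sum_{y=1}^N|d_y|^2\le2 .$$
The result follows by taking the imaginary part of the first sum.
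\end{proof}

\section{Proof of Theorem \ref{thm1} (transience)}

By Fubini's theorem we may assume that $\e$ is deterministic, as long as our constants do not
depend on it. Lemma \ref{lemGreen} reduces the problem to the integrability of $1/R$. We then apply
Proposition \ref{propKey} to tent functions of height $m$. The corresponding sums are at least of
order $m^{3/2}$ with probability bounded below (Lemma \ref{lemTent}), and this forces $R(t)$ to be
at least of order $|\sin t|^{2/3}$ (Lemma \ref{lemR}).

The first of these lemmas is the easy half of the criterion of \cite{CF}.

\begin{lem}\label{lemGreen}
For every $\omega$, we have
$$G\le\frac1{\pi(1-p_0)}\int_{-\pi}^{\pi}\frac{dt}{R(t)} .$$
\end{lem}

\begin{proof}
Let $Z_0=0,Z_1,Z_2,\dots$ be the values of $M_n^{(1)}$ at the successive times $n$ such that
$M_n^{(2)}=0$. Then $G=\sum_k\PP^{\e,\omega}(Z_k=0)$. Under $\PP^{\e,\omega}$, the increments of
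$(Z_k)_k$ are iid, with characteristic function
$$\varphi(t)=p_0e^{i\e_0t}+\frac{1-p_0}2(u_1+u_{-1}).$$
For $0<s<1$, we have $|1-s\varphi(t)|\ge s(1-\re\varphi(t))\ge s\frac{1-p_0}2R(t)$. Therefore
$$\sum_{k\ge0}s^k\,\PP^{\e,\omega}(Z_k=0)=\frac1{2\pi}\int_{-\pi}^\pi\frac{dt}{1-s\varphi(t)}
\le\frac1{s\pi(1-p_0)}\int_{-\pi}^{\pi}\frac{dt}{R(t)},$$
and we let $s$ increase to $1$.
\end{proof}

Given an integer $m\ge1$, we define for every $j\ge1$
$$h_j(y):=\max\big(0,\ m-|y-(2j-1)m|\big)\qquad\text{and}\qquad
\boxed{D_j:=\sum_{y}h_j(y)\e_ya_y}.$$
The function $h_j$ vanishes outside the open interval $(2(j-1)m,2jm)$. Hence $D_1,D_2,\dots$ are
independent. We also note that $\sum_yh_j(y)^2=(2m^3+m)/3$.

\begin{lem}\label{lemTent}
There exist $\delta>0$ and $m_0>0$, depending only on the law of $p_0$, such that for every
$m\ge m_0$ and every $j\ge1$,
$$\PP\big(|D_j|\le\delta m^{3/2}\big)\le\frac34 .$$
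\end{lem}

\begin{proof}
We start with a classical bound, also used in \cite{DP}, on the characteristic function $\chi$ of
$a_0$. Let $Y:=a_0-a_1$. Since $p_0$ is non-constant, there exists $K>0$ such that
$c:=\frac16\EE[Y^2\mathbf 1_{\{|Y|\le K\}}]>0$. As $1-\cos x\ge x^2/3$ on $[-1,1]$, we have
$$|\chi(s)|^2=\EE[\cos(sY)]\le1-2cs^2\le e^{-2cs^2}\qquad\text{for }|s|\le1/K .$$
We choose $\delta>0$ such that $e^{-2c/(3\delta^2)}\le\frac18$, and we set $m_0:=(K/\delta)^2$ and
$r:=\delta m^{3/2}$. If $m\ge m_0$, then $0\le h_j(y)/r\le1/K$ for every $y$, and so
$$\big|\EE[e^{iD_j/r}]\big|=\prod_y\left|\chi\left(\frac{\e_yh_j(y)}r\right)\right|
\le\exp\left(-\frac{2cm^3}{3r^2}\right)\le\frac18 .$$
The function $1+\cos x$ is nonnegative, and it is at least $\frac32$ on $[-1,1]$. Hence
$$\PP(|D_j|\le r)\le\frac23\,\EE[1+\cos(D_j/r)]\le\frac23\cdot\frac98=\frac34 .$$
\end{proof}

\begin{lem}\label{lemR}
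There exists $C_1$, depending only on the law of $p_0$, such that
$$\EE\left[\frac1{R(t)}\right]\le C_1|\sin t|^{-2/3}\qquad\text{whenever }\sin t\ne0 .$$
\end{lem}

\begin{proof}
Let $m$ be the smallest integer such that $m\ge m_0$ and $\delta m^{3/2}|\sin t|\ge1$, and let
$k\ge1$. If $R(t)\le\frac1{8km}$, then Proposition \ref{propKey}, applied with $N=2km$ to each of
$h_1,\dots,h_k$, shows that $|D_j|\le1/|\sin t|\le\delta m^{3/2}$ for $j=1,\dots,k$. By independence
and Lemma \ref{lemTent},
$$\PP\left(\frac1{8mR(t)}\ge k\right)\le\left(\frac34\right)^k .$$
This also holds for $k=0$. Summing over $k\ge0$, we obtain $\EE[1/R(t)]\le32m$. Finally,
$m\le(1+m_0+\delta^{-2/3})|\sin t|^{-2/3}$.
\end{proof}

We can now conclude. Writing $u_1$ as a sum over the paths from $(0,1)$ to the axis, we see that
$R(t)$ is a measurable function of $(t,(p_y)_{y\ge1})$. In particular $R$ is independent of $p_0$.
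So Lemmas \ref{lemGreen} and \ref{lemR} give
$$\EE[G\,|\,p_0]\le\frac{C_1}{\pi(1-p_0)}\int_{-\pi}^\pi|\sin t|^{-2/3}\,dt .$$
The integral is finite, which proves \eqref{eqMain}. Hence $G<\infty$ for almost every $\omega$,
that is, the origin is transient. The same result for the shifted sequences $(\e_{y+k})_y$ and
$(p_{y+k})_y$, $k\in\ZZ$, shows that for almost every $\omega$ all the points of $\ZZ^2$ are
transient. Theorem \ref{thm1} is proved.\hfill$\Box$

\end{document}
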